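\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weak disorder localization for the alloy-type\\ Anderson model without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Elgart used a renormalized Feynman graph expansion to obtain Anderson
localization at energies $E\le -C\lambda^2$ for alloy-type operators on $\Z^3$
with a sign-changing single site potential and small coupling $\lambda$. We give
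a short proof of their theorem, with a better constant $C$. The expansion is
replaced by the Cauchy--Schwarz inequality, the Poincar\'e inequality on a cube,
and concentration for convex functions.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

\subsection{Introduction}

In an alloy-type model of a disordered crystal, each impurity contributes a
translate of one fixed potential $u$, multiplied by a random charge. The
Hamiltonian acts on $\ell^2(\Z^3)$ as
\begin{equation}\label{eq:model}
H_\omega=H_0+\lambda V_\omega,\qquad
V_\omega(x)=\sum_{i\in k\Z^3}\omega_i\,u(x-i).
\end{equation}
Here $\lambda>0$, $k\Z^3=k_1\Z\times k_2\Z\times k_3\Z$ with positive integers
$k_j$, and $H_0=-\Delta/2$ is given by
$(H_0f)(x)=\frac12\sum_{y\sim x}(f(x)-f(y))$, where $y$ runs over the six
neighbors of $x$. The spectrum of $H_0$ is $[0,6]$. Weak disorder creates
spectrum at negative energies, and one asks how close to zero it can be shown to
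be localized.

For the Anderson model ($u=\delta_0$, $k\Z^3=\Z^3$), the localized interval found
by Aizenman \cite{A} was enlarged by Wang \cite{W} and then by Klopp \cite{K02},
who reached $-C\lambda^{7/6}$ and also allowed sign-changing $u$ of nonzero
mean. Elgart \cite{E}, carrying out a proposal of Spencer, reached $-C\lambda^2$.
Cao and Elgart \cite{CE} extended this to \eqref{eq:model} with no condition on
the sign or the mean of $u$.

The only proof of their theorem that we know is the original one. It solves a
nonlinear equation for the self energy, expands the resolvent to an order that
grows as $\lambda\to0$, cancels the tadpoles, and reduces the remaining terms to
the Feynman graph bounds of \cite{E}. This is done twice, once for each of two
classes of potentials. The outcome is the initial estimate for a multiscale
analysis.

We obtain an initial estimate directly from the quadratic form of $H_\omega$, for
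both classes at once (Section \ref{sec:initial}). The argument involves no self
energy equation, no expansion and no pointwise bound on the free Green function.
We use no result of \cite{CE} or \cite{E}. Two textbook theorems are quoted:
the concentration inequality \eqref{eq:conc}, and the existence of polynomially
bounded generalized eigenfunctions.

\subsection{Assumptions}

The hypotheses are those of \cite{CE}.

\subsubsection{Randomness}
\begin{enumerate}
\item[$(\mathcal A)$] The $\omega_i$ are independent and have a common even
density $\rho$, supported in a compact interval $J=-J$, with $\E\,\omega_i^2=1$.
For some $K$ and $\alpha\in(0,1]$ we have
$|\rho(s)-\rho(t)|\le K|s-t|^\alpha$ on $\R$.
\end{enumerate}

\subsubsection{Single site potential}
The function $u$ is real and, to avoid a trivial case, not identically zero. The
two classes considered in \cite{CE} are:
\begin{enumerate}
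\item[$(\mathcal O)$] $k\Z^3=\Z^3$ and, for some $C,A>0$,
\begin{equation}\label{eq:u}
|u(x)|\le Ce^{-A|x|}.
\end{equation}
\item[$(\mathcal N)$] $u$ is supported in a finite set $\hat\Theta$ whose
translates by $k\Z^3$ tile $\Z^3$.
\end{enumerate}
We allow any $k$ and assume only \eqref{eq:u}. This includes both classes.

\subsection{Notation and quantities of interest}

We write $|x|$ for the maximum norm and
$\Lambda_L(x)=\{y\in\Z^3:|y-x|\le L\}$. The restriction of $H_\omega$ to
$\ell^2(\Lambda)$ is $H_\omega^\Lambda=\1_\Lambda H_\omega\1_\Lambda$. The
configuration space is $\Omega=J^{k\Z^3}$, and $\omega_S$ is obtained from
$\omega$ by setting the coordinates outside $S$ to zero. Constants $C,c>0$ never
depend on $\lambda$.

Let $n=k_1k_2k_3$, so that $n=|\hat\Theta|$ in case $(\mathcal N)$. For
$p\in\T^3=[-\frac12,\frac12]^3$ let $\hat u(p)=\sum_xe^{-2\pi ip\cdot x}u(x)$,
and let $e(p)=2\sum_{j=1}^3\sin^2(\pi p_j)$ be the symbol of $H_0$. Our threshold
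is determined by
\[
\gamma=\frac1n\int_{\T^3}\frac{|\hat u(p)|^2}{e(p)}\,dp .
\]
The thresholds in \cite{CE} are, for negative energies $E$,
\[
E_0=\begin{cases}
-2\lambda^2\|\hat u\|_\infty^2-2\lambda^4\|\hat u\|_\infty^4
 &\text{in case }(\mathcal O),\\[2pt]
-4n\lambda^2\|u\|_\infty^2\,\{(6-2E)^{\diam\hat\Theta}|\hat\Theta|+1\}
 &\text{in case }(\mathcal N).
\end{cases}
\]

\subsection{Main result}

We say that $H_\omega$ is \emph{localized} in a set $I$ if, almost surely, its
spectrum in $I$ is pure point and every eigenfunction with eigenvalue in $I$
decays exponentially.

\begin{thm}\label{thm:main}
Assume $(\mathcal A)$ and \eqref{eq:u}. For every $\beta>\gamma$ there is
$\lambda_0>0$ such that $H_\omega$ is localized in $(-\infty,-\beta\lambda^2]$
whenever $0<\lambda<\lambda_0$.
\end{thm}

\begin{cor}[{\cite[Theorem 1]{CE}}]\label{cor:CE}
Assume $(\mathcal A)$ and one of $(\mathcal O)$, $(\mathcal N)$. If $\lambda$ is
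small enough, then $H_\omega$ is localized in $\{E\le E_0\}$, and hence in
$\{E\le E_0-\lambda^{4-\nu}\}$ for every $\nu>0$.
\end{cor}

\subsection{Discussion}

The number $-\gamma\lambda^2$ is the shift of the band edge predicted by second
order perturbation theory. For the Anderson model, \cite{E} comes within
$\lambda^{4-\nu}$ of it. That result is finer than both Corollary \ref{cor:CE}
and Theorem \ref{thm:main} in this special case, and we do not reprove it.

For the dipole $u=\delta_0-\delta_{e_1}$ with $k\Z^3=\Z^3$ we have
$|\hat u(p)|^2=4\sin^2(\pi p_1)$, so $\gamma=2/3$ by symmetry. Thus Theorem
\ref{thm:main} also covers the range $E<-(1+\lambda)\lambda^2$ of
\cite[Proposition 1]{CE}.

When $\sum_xu(x)=0$, the bottom of the spectrum is itself of order $\lambda^2$,
and it is noted in \cite{CE} that the range $E\le E_0$ may miss the spectrum.
This does not happen with the constant $\gamma$. Let $b=\max\supp\rho$. Since
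$\rho$ is an even density with second moment one, $b>1$.

\begin{prop}\label{prop:nonempty}
Assume $(\mathcal A)$ and \eqref{eq:u}, and let $\gamma<\beta<b^2\gamma$. For
small $\lambda$, almost surely $\inf\sigma(H_\omega)<-\beta\lambda^2$.
\end{prop}

\section{Outline of the proof}\label{sec:outline}

From now on we assume $(\mathcal A)$ and \eqref{eq:u}.

\subsection{Initial volume estimate}

The following lemma takes the place of the diagrammatic expansion.

\begin{lemma}\label{lem:initial}
For every $\beta>\gamma$ there is $c>0$ such that, for all small $\lambda$ and
all finite $\Lambda\subset\Z^3$,
\[
\Prob\{\inf\sigma(H_\omega^\Lambda)<-\beta\lambda^2\}
\le 2|\Lambda|\,e^{-c\lambda^{-1/4}} .
\]
\end{lemma}

To prove it we write $V_\omega=(H_0+\mu)\phi$ with a small $\mu>0$ and sum by
parts. In effect, this trades the oscillating potential $\lambda V_\omega$ for
$-\lambda^2W$, where $W\ge0$ is the energy density of $\phi$. A function with
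kinetic energy $O(\lambda^2)$ varies only on the scale $\lambda^{-1}$, so it sees
only averages of $W$ over large cubes. With high probability these averages are
at most slightly larger than $\gamma$.

The ingredients have precedents. Controlling an indefinite potential by writing
it as a divergence is the basis of the work of Maz'ya and Verbitsky \cite{MV}.
The passage from $V$ to $|\nabla\phi|^2$ is used for white noise potentials in
\cite{HL,MZ}. The Neumann gap of a cube is a classical tool for Lifshitz tails
\cite{S}.

\subsection{Wegner estimate}

As in \cite{CE}, we deal with the lack of monotonicity by Klopp's idea of
dilating all the random variables together \cite{K95,HK}. A H\"older bound is
enough for us, and its proof takes a few lines.

\begin{lemma}\label{lem:wegner}
For nonempty finite sets $B,S\subset\Z^3$, $E<0$ and $\eta>0$,
\[
\Prob\{\dist(E,\sigma(H^B_{\omega_S}))\le\eta\}\le C\,|B|\,|S|\,(\eta/|E|)^\alpha,
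\]
where $C$ depends only on the data in $(\mathcal A)$.
\end{lemma}

\subsection{Multiscale analysis}

\begin{lemma}\label{lem:msa}
There is $L_*$, independent of $\lambda\in(0,1]$, with the following property.
Let $E_1\le0$ and let $L_0\ge L_*$ be an integer. If
\[
\Prob\{\inf\sigma(H_\omega^\Lambda)<E_1\}\le L_0^{-40}
\quad\text{for all cubes }\Lambda=\Lambda_{L_0-1}(x),
\]
then $H_\omega$ is localized in $I=(-\infty,E_1-L_0^{-1/5}]$.
\end{lemma}

Given Lemma \ref{lem:wegner}, this step is routine for finitely supported $u$,
and \cite{CE} quotes it from the literature. However, the usual statements
require independence at a distance. As pointed out in \cite{LPTV}, this excludes
potentials $u$ of infinite support in case $(\mathcal O)$. The version proved in
\cite{LPTV} assumes that $\rho$ has bounded variation. To cover all the stated
hypotheses, we include a proof.

Section \ref{sec:proofs} derives the main results from these lemmas and proves
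Lemma \ref{lem:wegner}. Section \ref{sec:initial} proves Lemma
\ref{lem:initial}. Lemma \ref{lem:msa} is proved in Appendix \ref{app:msa}.
Proposition \ref{prop:nonempty}, on which nothing else depends, is proved in
Appendix \ref{app:bottom}.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta'\in(\gamma,\beta)$, and put $E_1=-\beta'\lambda^2$ and
$L_0=\lceil\lambda^{-15}\rceil$. For small $\lambda$ we have $L_0\ge L_*$ and
$2(2L_0)^3e^{-c\lambda^{-1/4}}\le L_0^{-40}$. So Lemma \ref{lem:initial}, applied
with $\beta'$, verifies the hypothesis of Lemma \ref{lem:msa}. It remains to note
that $L_0^{-1/5}\le\lambda^3\le(\beta-\beta')\lambda^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CE}]
We have $e(p)\ge8\|p\|_2^2$ on $\T^3$, and $\T^3$ lies in the ball of radius
$\sqrt3/2$. Hence $\int_{\T^3}dp/e(p)\le\pi\sqrt3/4<2$, and Theorem
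\ref{thm:main} applies with $\beta=2\|\hat u\|_\infty^2/n$. In case
$(\mathcal O)$, $n=1$. In case $(\mathcal N)$,
$\|\hat u\|_\infty\le n\|u\|_\infty$, so $\beta\le2n\|u\|_\infty^2$. In both
cases $E_0\le-\beta\lambda^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wegner}]
We may assume that $\delta:=\eta/|E|\le1/4$. Put $M=H_0^B-E\ge|E|$. Then
\[
H^B_{\omega_S}-E=M^{1/2}(1-T_\omega)M^{1/2},\qquad
T_\omega=-\lambda M^{-1/2}V_{\omega_S}M^{-1/2}.
\]
So if $\dist(E,\sigma(H^B_{\omega_S}))\le\eta$, one of the $|B|$ ordered
eigenvalues of $T_\omega$ lies in $[1-\delta,1+\delta]$. Let $\kappa(\omega)$ be
any one of them, and let $t=1+4\delta$. Since
$\kappa(\omega/t)=\kappa(\omega)/t$ and $t(1-\delta)>1+\delta$,
\[
\Prob\{|\kappa(\omega)-1|\le\delta\}
\le\Prob\{\kappa(\omega)\ge1-\delta\}-\Prob\{\kappa(\omega/t)\ge1-\delta\}.
\]
The right side is at most the total variation distance between the laws of
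$\omega_S$ and $\omega_S/t$. These are product measures, so the distance is at
most $|S|$ times
\[
\|t\rho(t\,\cdot)-\rho\|_1\le(t-1)+\int_J|\rho(ts)-\rho(s)|\,ds
\le C\delta^\alpha.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:initial}}\label{sec:initial}

Set
\[
\varepsilon=(\beta-\gamma)/3,\qquad \mu=\varepsilon\lambda^2,\qquad
r=n\lceil\lambda^{-3/4}\rceil,
\]
and tile $\Z^3$ by cubes $Q$ with $r$ sites on each side. Define
\begin{equation}\label{eq:phi}
g=(H_0+\mu)^{-1}u,\qquad \phi(x)=\sum_{i\in k\Z^3}\omega_i\,g(x-i).
\end{equation}
The operator $3-H_0$ has norm $3$ on $\ell^1$, so $g\in\ell^1$. Thus $\phi$ is
bounded and $(H_0+\mu)\phi=V_\omega$. For a real function $h$ let
\[
W_h(x)=\frac14\sum_{y\sim x}(h(x)-h(y))^2+\mu h(x)^2 .
\]
If $h\in\ell^2$, then $\sum_xW_h(x)=\langle h,(H_0+\mu)h\rangle$. We consider the
event
\begin{equation}\label{eq:event}
W_\phi\le\lambda^{-1/4}\ \text{ on }\Lambda,\qquad
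r^{-3}\sum_{x\in Q}W_\phi(x)\le\gamma+\varepsilon\ \text{ for all $Q$ meeting }\Lambda.
\end{equation}

\subsection{The event \eqref{eq:event} implies $H^\Lambda_\omega\ge-\beta\lambda^2$}

Let $f$ be real and supported in $\Lambda$, with $\|f\|=1$. Put
$a=\langle f,(H_0+\mu)f\rangle^{1/2}$ and $w=\1_\Lambda W_\phi^{1/2}$. Summation
by parts gives
\[
\langle f,V_\omega f\rangle
=\frac12\sum_{\{x,y\}}\big(f(x)-f(y)\big)\big(f(x)+f(y)\big)\big(\phi(x)-\phi(y)\big)
+\mu\sum_xf(x)^2\phi(x),
\]
where the first sum is over the edges of $\Z^3$. By the Cauchy--Schwarz
inequality and $\frac12(f(x)+f(y))^2\le f(x)^2+f(y)^2$,
\begin{equation}\label{eq:CS}
|\langle f,V_\omega f\rangle|
\le a\,\Big(\sum_xf(x)^2\Big[\sum_{y\sim x}(\phi(x)-\phi(y))^2+\mu\phi(x)^2\Big]\Big)^{1/2}
\le2a\,\|wf\|.
\end{equation}

Let $\bar f$ be equal, on each $Q$, to the mean of $f$ over $Q$. Then
$\|\bar f\|\le1$. The form of $H_0$ restricted to the edges inside $Q$ has
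spectral gap $2\sin^2(\pi/2r)\ge r^{-2}$, which gives the Poincar\'e inequality
$\|f-\bar f\|\le ra$. Hence, by \eqref{eq:event},
\[
\|wf\|\le\|w\bar f\|+\|w(f-\bar f)\|\le\sqrt{\gamma+\varepsilon}+\lambda^{-1/8}ra .
\]
Insert this in \eqref{eq:CS}, use $r\le2n\lambda^{-3/4}$, and minimize over $a$.
For small $\lambda$ we get
\begin{align*}
\langle f,H_\omega f\rangle
&\ge(1-4n\lambda^{1/8})\,a^2-2\lambda\sqrt{\gamma+\varepsilon}\;a-\mu\\
&\ge-\frac{(\gamma+\varepsilon)\lambda^2}{1-4n\lambda^{1/8}}-\varepsilon\lambda^2
\ \ge\ -\beta\lambda^2 .
\end{align*}

\subsection{The probability of \eqref{eq:event}}

We use the concentration inequality of Talagrand and Ledoux
\cite[Theorem 6.10]{BLM}. If $N$ is a convex function of finitely many
independent $J$-valued variables, and $N$ is $\tau$-Lipschitz for the Euclidean
norm, then
\begin{equation}\label{eq:conc}
\Prob\{N>\E N+s\}\le\exp\Big(-\frac{s^2}{2|J|^2\tau^2}\Big),\qquad s>0.
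\end{equation}
Since $\phi$ is linear in $\omega$, the functions
\[
N_x(\omega)=W_\phi(x)^{1/2},\qquad
N_Q(\omega)=\Big(r^{-3}\sum_{x\in Q}W_\phi(x)\Big)^{1/2}
\]
are seminorms, and so are convex. They depend on infinitely many variables. But
$g\in\ell^1$ implies that $N(\omega_S)\to N(\omega)$ uniformly on $\Omega$ as
$S\uparrow\Z^3$, so \eqref{eq:conc} extends to them.

\emph{Means.} The $\omega_i$ are orthonormal, so
$\E\,W_\phi(x)=\sum_{i\in k\Z^3}W_g(x-i)$. Moreover,
\[
\sum_{x\in\Z^3}W_g(x)=\langle u,(H_0+\mu)^{-1}u\rangle\le n\gamma ,
\]
and $Q$ contains $r^3/n$ points of each coset of $k\Z^3$. Therefore
$\E N_x\le\sqrt{n\gamma}$ and $\E N_Q\le\sqrt\gamma$.

\emph{Lipschitz constants.} For finitely supported $\xi:k\Z^3\to\R$,
\begin{align*}
N_x(\xi)&\le\sum_i|\xi_i|\,W_g(x-i)^{1/2}\le\sqrt{n\gamma}\,\|\xi\|_2,\\
N_Q(\xi)^2&\le r^{-3}\langle V_\xi,(H_0+\mu)^{-1}V_\xi\rangle
\le\frac{\|u\|_1^2}{\mu r^3}\,\|\xi\|_2^2\le C\lambda^{1/4}\|\xi\|_2^2 .
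\end{align*}

Apply \eqref{eq:conc} to $N_x$ with $s=\lambda^{-1/8}-\sqrt{n\gamma}$, and to
$N_Q$ with $s=\sqrt{\gamma+\varepsilon}-\sqrt\gamma$. Each of the at most
$2|\Lambda|$ conditions in \eqref{eq:event} then fails with probability at most
$e^{-c\lambda^{-1/4}}$. This proves Lemma \ref{lem:initial}.\qed

\appendix

\section{Proof of Lemma \ref{lem:msa}}\label{app:msa}

We follow the scheme of von Dreifus and Klein \cite{DK}. The tails of $u$ are
handled as in \cite{KSS,LPTV}, by taking the worst case over distant variables.
The deterministic step is written as a weighted maximum principle; compare the
subharmonicity arguments in \cite{Ch}. Inequalities between explicit functions of
the scales are asserted for $L_*$ large enough.

If $\omega,\omega'\in\Omega$ agree on $\Lambda_{2L}(x)$, then by \eqref{eq:u}
\begin{equation}\label{eq:tail}
|V_\omega-V_{\omega'}|\le Ce^{-AL/4}\quad\text{on }\Lambda_{3L/2}(x).
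\end{equation}
Define
\[
L_{j+1}=\lceil L_j^{3/2}\rceil,\qquad m_0=L_0^{-1/4},\qquad
m_{j+1}=m_j(1-37L_j/L_{j+1}).
\]
Then $m_j\ge m_0/2\ge L_j^{-1/4}/2$ for all $j$.

\begin{defn}\label{def:bad}
A site $x$ is \emph{$(j,E)$-bad} for $\omega$ if there are $\omega'\in\Omega$,
equal to $\omega$ on $\Lambda_{2L_j}(x)$, and a function $\psi$ on
$\Lambda_{L_j}(x)$ such that
\[
H_{\omega'}\psi=E\psi\ \text{ on }\Lambda_{L_j-1}(x),\qquad\max|\psi|=1,\qquad
|\psi(x)|\ge e^{-m_jL_j}.
\]
Otherwise $x$ is \emph{$(j,E)$-good}.
\end{defn}

At a good site, every solution of this equation, for every such $\omega'$,
satisfies
\begin{equation}\label{eq:good}
|\psi(x)|\le e^{-m_jL_j}\max_{\Lambda_{L_j}(x)}|\psi|,
\end{equation}
and the inequality is strict if $\psi(x)\ne0$. Badness depends only on the
$\omega_i$ with $i\in\Lambda_{2L_j}(x)$. By compactness it is a closed condition
on $(\omega,E)$, so the events below are measurable. We show by induction that
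\begin{equation}\label{eq:ind}
\Prob\{x\text{ and }y\text{ are both $(j,E)$-bad for some }E\in I\}\le L_j^{-40}
\quad\text{if }|x-y|>4L_j.
\end{equation}

\subsection{The first scale}

Let $L=L_0$ and $\Lambda=\Lambda_{L-1}(x)$. It suffices to show that if
$H_\omega^\Lambda\ge E_1$, then $x$ is $(0,E)$-good for all $E\in I$. This is the
Combes--Thomas argument \cite{CT}. Suppose that $\omega',\psi$ are as in
Definition \ref{def:bad}, and let $U$ be multiplication by $e^{-2m_0|\cdot-x|}$.
By \eqref{eq:tail}, $H^\Lambda_{\omega'}-E\ge L^{-1/5}-Ce^{-AL/4}$. Conjugation
by $U$ changes this operator by at most $3(e^{2m_0}-1)\le CL^{-1/4}$ in norm.
Hence
\[
\|Uf\|\le2L^{1/5}\,\|U(H^\Lambda_{\omega'}-E)f\|,\qquad f\in\ell^2(\Lambda).
\]
For $f=\1_\Lambda\psi$, the function $(H^\Lambda_{\omega'}-E)f$ is bounded by $3$
and supported at distance $L-1$ from $x$. So
$|\psi(x)|\le6L^{1/5}|\Lambda|^{1/2}e^{-2m_0(L-1)}<e^{-m_0L}$, a contradiction.

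\subsection{The induction step}

Write $l=L_j$, $L=L_{j+1}$, $m=m_j$, $\eta=e^{-\sqrt l}$ and
$\omega^x=\omega_{\Lambda_{2L}(x)}$. Let $\mathcal B_x$ be the family of sets
$B=\bigcup_{s=1}^3\Lambda_{4l}(z_s)$ with $z_1,z_2,z_3\in\Lambda_L(x)$.

\begin{lemma}\label{lem:step}
If $x$ is $(j+1,E)$-bad, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Lambda_L(x)$ contains four $(j,E)$-bad sites at mutual distances
greater than $4l$;
\item[(b)] $\dist(E,\sigma(H^B_{\omega^x}))\le\eta$ for some $B\in\mathcal B_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Taking a maximal separated family of $(j,E)$-bad sites in
$\Lambda_L(x)$, we find $B\in\mathcal B_x$, with centers $z_s$, that contains all
such sites. Let $\omega',\psi$ witness that $x$ is $(j+1,E)$-bad. Then $\psi$
satisfies \eqref{eq:good} at every site of $\Lambda_{L-l}(x)\setminus B$.

For $v\in\Z^3$ let $h(v)$ be the Lebesgue measure of
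\[
\big[0,|v-x|\big]\setminus\bigcup_{s=1}^3\big[\,|z_s-x|-6l,\ |z_s-x|+6l\,\big].
\]
The function $h$ is $1$-Lipschitz, $h(x)=0$, and $h(v)\ge|v-x|-36l$. It is
constant on $\Lambda_{2l}(v)$ for each $v\in B$.

Let $y$ maximize $F=e^{-mh}|\psi|$ on $\Lambda_L(x)$. Then
\[
e^{-mh(y)}\ge F(y)\ge F(x)\ge e^{-m(L-37l)}.
\]
Hence $\psi(y)\neq0$, the level set $Z=\{v:h(v)=h(y)\}$ lies in
$\Lambda_{L-l}(x)$, and $|\psi|\le|\psi(y)|$ on $Z$. If $y\notin B$, the strict
form of \eqref{eq:good} gives $v\in\Lambda_l(y)$ with $F(v)>F(y)$, which is
impossible. So $y\in D:=B\cap Z$.

Let $v\notin D$ be adjacent to $D$. Then $\Lambda_l(v)\subset Z$. In particular
$v\notin B$, and \eqref{eq:good} gives $|\psi(v)|\le e^{-ml}|\psi(y)|$. Thus
$(H^B_{\omega'}-E)\1_D\psi$ vanishes on $B\setminus D$ and is bounded by
$3e^{-ml}|\psi(y)|$ on $D$. Since $\|\1_D\psi\|\ge|\psi(y)|$, this and
\eqref{eq:tail} give
\[
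\dist(E,\sigma(H^B_{\omega^x}))\le3|B|^{1/2}e^{-ml}+Ce^{-AL/4}\le\eta,
\]
where we used $ml\ge l^{3/4}/2$.
\end{proof}

Assume \eqref{eq:ind} for $j$, and let $|x-y|>4L$. Four sites as in (a) form two
pairs whose events in \eqref{eq:ind} are independent. So the probability that (a)
holds at $x$ or at $y$ for some $E\in I$ is at most $2(2L+1)^{12}l^{-80}$.

Suppose that (b) holds at both $x$ and $y$ for the same $E\in I$. Then there are
$B\in\mathcal B_x$, $B'\in\mathcal B_y$ and an eigenvalue
$E'\le-L_0^{-1/5}+\eta\le-1/l$ of $H^{B'}_{\omega^y}$ within $2\eta$ of
$\sigma(H^B_{\omega^x})$. Condition on $\omega^y$, which is independent of
$\omega^x$. There are at most $CL^{21}$ triples $(B,B',E')$, and by Lemma
\ref{lem:wegner} each contributes probability at most $CL^6(l\eta)^\alpha$. Since
$l\ge(L/2)^{2/3}$,
\[
2(2L+1)^{12}l^{-80}+CL^{28}e^{-\alpha\sqrt l}\le L^{-40}.
\]
This proves \eqref{eq:ind} for $j+1$.

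\subsection{Decay of eigenfunctions}

By \eqref{eq:ind} and the Borel--Cantelli lemma, the following holds almost
surely. For every $x$ and all large $j$, if $E\in I$ and $x$ is $(j,E)$-bad, then
every $v$ with $4L_j<|v-x|\le12L_{j+1}$ is $(j,E)$-good.

Fix such an $\omega$. Let $\psi$ be a polynomially bounded solution of
$H_\omega\psi=E\psi$ with $E\in I$ and $\psi(x)\ne0$. For large $j$ the bound
\eqref{eq:good} fails at $x$, so $x$ is $(j,E)$-bad. Given $y$ with $R=|y-x|$
large, choose $j$ with $8L_j<R\le8L_{j+1}$. All sites of $\Lambda_{R/2}(y)$ are
then $(j,E)$-good. Starting at $y$ and applying \eqref{eq:good}
$\lfloor R/(2L_j)\rfloor+1$ times, we get
\[
|\psi(y)|\le e^{-m_0R/4}\max_{\Lambda_R(y)}|\psi| .
\]
So $\psi$ decays exponentially.

Finally, we use the generalized eigenfunction theorem \cite[Section 7]{Ki}: for
almost every $E$ with respect to any spectral measure of a discrete Schr\"odinger
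operator $H$, the equation $H\psi=E\psi$ has a nonzero polynomially bounded
solution. It follows that the spectral measures of $H_\omega$ on $I$ are carried
by its countably many eigenvalues. This proves Lemma \ref{lem:msa}.\qed

\section{The bottom of the spectrum}\label{app:bottom}

\begin{proof}[Proof of Proposition \ref{prop:nonempty}]
Define $g$ and $\phi$ by \eqref{eq:phi}, but now with $\mu$ independent of
$\lambda$. Since $\langle u,g\rangle/n\to\gamma$ as $\mu\to0$, we can fix $\mu$
so that $\beta':=b^2\langle u,g\rangle/n>\beta$. The function
$\psi=1-\lambda\phi$ satisfies $\psi^2\le1+C\lambda$ and
\[
\psi\,H_\omega\psi=\lambda\mu\phi-\lambda^2(\mu\phi^2+V_\omega\phi)
+\lambda^3V_\omega\phi^2 .
\]
Let $\E'$ be the average over independent symmetric choices $\omega_i=\pm b$. The
terms odd in $\omega$ have mean zero, and the periodic function
$\E'[V_\omega\phi]$ has spatial average $\beta'$. For $f=\1_{\Lambda_L(0)}\psi$,
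the boundary contributes only $O(L^2)$ to the quadratic form. So, for small
$\lambda$,
\[
\limsup_{L\to\infty}\,(2L+1)^{-3}\,\E'\langle f,(H_\omega+\beta\lambda^2)f\rangle
\le\lambda^2\big(\beta(1+C\lambda)-\beta'\big)<0 .
\]
Hence $\langle f,(H_{\omega^0}+\beta\lambda^2)f\rangle<0$ for some
$\omega^0\in\{\pm b\}^{k\Z^3}$ and some finitely supported $f$. With $f$ fixed,
this inequality persists on a cylinder neighborhood of $\omega^0$ in $\Omega$.
That neighborhood has positive probability, because $\pm b\in\supp\rho$. By
independence, almost surely some $k\Z^3$-translate of $\omega$ belongs to it.
\end{proof}

\end{document}
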